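\documentclass{elsarticle}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newcommand{\trans}[1]{\xrightarrow{\,#1\,}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\osem}[1]{\sem{#1}_o}
\newcommand{\csem}[1]{\sem{#1}_c}
\newcommand{\asem}[1]{\sem{#1}_a}
\newcommand{\obisim}{\sim_o}
\newcommand{\Var}{\mathcal{V}}
\newcommand{\vx}{\mathcal{X}}
\newcommand{\vy}{\mathcal{Y}}
\newcommand{\subs}{\varsigma}
\newcommand{\alt}{\mathsf{alt}}
\newcommand{\relR}{\mathrel{\mathcal{R}}}
\newcommand{\relS}{\mathrel{\mathcal{S}}}
\newcommand{\pre}[1]{{\upharpoonright_{#1}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{Open Bisimilarity in Stream GSOS by a Single Induction}
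\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two open terms of a stream GSOS language are equivalent when their instances always produce the same stream. Bonchi, van Bussel, Lee and Rot showed that this equivalence is bisimilarity on a Mealy machine whose states are the open terms. Their proof goes through distributive laws and pointwise extensions. We give a direct one. A single induction on terms shows that each step of the machine determines a step of the corresponding instance. Iterating this fact yields the characterisation, both for instances by streams and for instances by closed terms. The proof uses no category theory and no earlier result on GSOS, not even the congruence theorem.
\end{abstract}

\begin{keyword}
open terms \sep stream GSOS \sep Mealy machines \sep bisimilarity \sep substitution
\end{keyword}

\end{frontmatter}

\section{Introduction}

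Operations on streams are conveniently defined by structural operational semantics: a rule computes the head and the tail of the result from the heads and tails of the arguments. \emph{Stream GSOS}~\cite{Klin11,HKR17} is a standard format for such rules. The laws of the resulting language, such as commutativity of sum, are equations between \emph{open terms}, and a law holds when all its instances do. For labelled transition systems, several bisimulations on open terms have been designed to avoid inspecting the instances one by one~\cite{deSimone85,Rensink00,ACI12}. They are sound, but in general incomplete.

For streams, Bonchi, van Bussel, Lee and Rot~\cite{BBLR19} found an exact characterisation. They make the open terms into the states of a Mealy machine, which at each step reads one value for every variable. Write $\obisim$ for bisimilarity on this machine. Their main result is that
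\begin{equation}\label{eq:intro}
t_1 \obisim t_2 \quad\text{iff}\quad t_1[\psi] \sim t_2[\psi] \text{ for all assignments $\psi$ of streams to variables,}
\end{equation}
and that closed terms can take the place of streams if the language has prefix operators and at least one closed term~\cite[Theorems 5.6 and 5.10]{BBLR19}. Their proof compares denotations. It builds an algebra of causal functions from a distributive law, and identifies it with the pointwise extension of the algebra of streams by a theorem of Hansen and Klin~\cite{HK11}. A diagram chase then shows that two homomorphisms out of the term algebra agree.

\begin{figure}[t]
\[
\begin{array}{cl}
(a) & \dfrac{x \trans{a} x' \qquad y \trans{b} y'}{\alt(x,y) \trans{a} \alt(y',x')}\\[3ex]
\hline\\[-1ex]
(b) & \alt(\vx,\vy) \trans{\subs_0 \mid \subs_0(\vx)} \alt(\vy,\vx) \trans{\subs_1 \mid \subs_1(\vy)} \alt(\vx,\vy) \longrightarrow \cdots\\[2ex]
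\hline\\[-1ex]
(c) & \alt(\alpha,\beta) \trans{\alpha(0)} \alt(\beta',\alpha') \trans{\beta(1)} \alt(\alpha'',\beta'') \longrightarrow \cdots
\end{array}
\]
\caption{A rule (a), a run of the machine of open terms (b) and the run of an instance (c). The inputs are $\subs_k(\vx)=\alpha(k)$ and $\subs_k(\vy)=\beta(k)$, and $\alpha'$ is the tail of the stream $\alpha$.}
\label{fig:runs}
\end{figure}

\medskip

In this paper we prove both theorems by comparing transitions instead. Figure~\ref{fig:runs} shows the idea on the operation $\alt$, a running example of~\cite{BBLR19}. Feed the machine with the elements of $\alpha$ and $\beta$, as in (b). In its $k$-th state, replace the variables by the $k$-th tails of $\alpha$ and $\beta$. The result is (c), the run of the instance $\alt(\alpha,\beta)$. This works for every term, because the machine and the instance fire the same rules.

The whole proof is in Section~\ref{sec:main}. It consists of one induction (Lemma~\ref{lem:step}) and its iteration (Proposition~\ref{prop:run}), from which the two theorems are read off (Theorems~\ref{th:streams} and~\ref{th:closed}). A special case of the lemma appears in~\cite[Lemma 6.1]{BBLR19}, where it is used only to justify an up-to technique. Our observation is that the same induction, for substitutions into an \emph{arbitrary} stream system, proves the main theorems too. The algebra of causal functions, pointwise extensions, strength, costrength and the theory of bialgebras are then not needed.

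As in~\cite{BBLR19}, the machine is defined for \emph{monadic} specifications. Section~\ref{sec:monadic} recalls how any specification is made monadic, and we give a shorter correctness proof for this translation. It serves only to transfer the theorems to arbitrary specifications. Section~\ref{sec:upto} recovers the up-to technique from our lemma, and Section~\ref{sec:conclusions} discusses earlier work. Statement numbers in~\cite{BBLR19} refer to its arXiv version.

\section{Preliminaries}\label{sec:prelim}

Fix a set $A$. We write $A^\omega$ for the set of streams over $A$, and $\alpha\pre{k}$ for the first $k$ elements of a stream $\alpha$.

\begin{definition}
A \emph{stream system} is a set $X$ with maps $o\colon X\to A$ and $d\colon X\to X$, displayed as transitions $x \trans{o(x)} d(x)$. The \emph{behaviour} $\sem{x}\in A^\omega$ of a state is given by $\sem{x}(k)=o(d^k(x))$.
\end{definition}

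The set $A^\omega$ is itself a stream system under head and tail, and $\sem{\alpha}=\alpha$.

\begin{definition}
A \emph{Mealy machine} with inputs in $B$ is a set $X$ with exactly one transition $x\trans{b\mid a}x'$, where $a\in A$ and $x'\in X$, for each $x\in X$ and $b\in B$. The \emph{behaviour} $\sem{x}\colon B^\omega\to A^\omega$ sends $b_0b_1\ldots$ to the outputs $a_0a_1\ldots$ of the run $x\trans{b_0\mid a_0}x_1\trans{b_1\mid a_1}\cdots$.
\end{definition}

By construction $\sem{x}$ is \emph{causal}: the first $k$ inputs determine the first $k$ outputs.

In both models, a \emph{bisimulation} is a relation such that related states have equal outputs and related successors (on each input, for Mealy machines). Bisimilarity $\sim$ is the largest bisimulation. We have $x\sim y$ iff $\sem{x}=\sem{y}$, because related states stay related along every run, and equality of behaviours is itself a bisimulation.

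\subsection{Stream Specifications}

Let $\Sigma$ be a signature of operations of finite arity. We write $T_\Sigma X$, or just $TX$, for the terms over a set $X$, and regard $X$ as a subset of $TX$. For $t\in TY$ and $\phi\colon Y\to TX$, the term $t[\phi]\in TX$ is obtained by replacing each $y$ by $\phi(y)$.

\begin{definition}
A \emph{stream GSOS specification} gives, for each $f\in\Sigma$ of arity $n$ and each $(a_1,\ldots,a_n)\in A^n$, exactly one rule
\begin{equation}\label{eq:rule}
\frac{x_1\trans{a_1}x_1' \quad\cdots\quad x_n\trans{a_n}x_n'}{f(x_1,\ldots,x_n)\trans{a} r}\,,
\end{equation}
where $a\in A$ and the target $r$ is a term over the distinct variables $x_i,x_i'$. The specification is \emph{monadic} if every target is a term $r(x_1',\ldots,x_n')$ over the primed variables alone.
\end{definition}

A specification extends any stream system $X$ to a stream system on $TX$, by recursion on terms. Elements of $X$ keep their transitions. If $s_i\trans{a_i}s_i'$ for all $i$, then $f(s_1,\ldots,s_n)$ makes the transition given by~\eqref{eq:rule}, with $s_i,s_i'$ in place of $x_i,x_i'$. Two cases have names in~\cite{BBLR19}. For $X=A^\omega$ the behaviour map is the \emph{abstract semantics} $\asem{-}\colon TA^\omega\to A^\omega$, and for $X=\emptyset$ it is the \emph{closed semantics} $\csem{-}\colon T\emptyset\to A^\omega$.

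In~\cite{BBLR19} these notions, and the machine of Section~\ref{sec:main}, are presented both by rules and by natural transformations. We use the rules. For completeness, \ref{app:defs} unfolds the categorical definitions to confirm that they describe the same objects.

\section{From arbitrary to monadic specifications}\label{sec:monadic}

The following translation is taken from~\cite[Section 3]{BBLR19}. The signature $\tilde\Sigma$ contains a copy $\tilde f$ of each $f\in\Sigma$ and a \emph{prefix operator} $a.{-}$ for each $a\in A$, with the rules
\begin{equation}\label{eq:prefix}
\frac{x\trans{b}x'}{a.x\trans{a}b.x'}\qquad (a,b\in A).
\end{equation}
Write $\tilde t$ for the term $t$ with each $f$ replaced by $\tilde f$. A rule~\eqref{eq:rule} for $f$, with target $r(x_1,\ldots,x_n,x_1',\ldots,x_n')$, becomes a rule for $\tilde f$ with the same premises, the same output, and target
\[
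\tilde r(a_1.x_1',\ldots,a_n.x_n',x_1',\ldots,x_n').
\]
The new specification is monadic, and it defines the same behaviours.

\begin{theorem}\label{th:translation}
For every stream system $X$ and every $t\in T_\Sigma X$, we have $\sem{t}=\sem{\tilde t}$.
\end{theorem}

The case $X=\emptyset$ is~\cite[Theorem 3.1]{BBLR19}. We prove the general statement in \ref{app:translation}, and use it only in Corollary~\ref{cor:general}.

\section{Running Open Terms on a Mealy Machine}\label{sec:main}

Fix a monadic specification and an arbitrary set $\Var$ of variables.

\begin{definition}[\cite{BBLR19}]\label{def:machine}
The \emph{machine of open terms} has states $T\Var$ and inputs $\subs\colon\Var\to A$. Its transitions are defined, by recursion on terms, by
\[
\vx\trans{\subs\mid\subs(\vx)}\vx \quad (\vx\in\Var),
\qquad\quad
\frac{t_1\trans{\subs\mid a_1}t_1'\quad\cdots\quad t_n\trans{\subs\mid a_n}t_n'}{f(t_1,\ldots,t_n)\trans{\subs\mid a}r(t_1',\ldots,t_n')}\,,
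\]
where $a$ and $r$ come from the rule~\eqref{eq:rule} for $f$ and $(a_1,\ldots,a_n)$. Its behaviour map $\osem{-}$ is the \emph{open semantics}, and its bisimilarity $\obisim$ is \emph{open bisimilarity}.
\end{definition}

Thus $t_1\obisim t_2$ iff $\osem{t_1}=\osem{t_2}$. An input stream $\subs_0\subs_1\ldots$ is the same thing as an assignment $\psi\colon\Var\to A^\omega$, via $\subs_k(\vx)=\psi(\vx)(k)$, so we write $\osem{t}(\psi)$ for the resulting output stream.

The next lemma is the only induction on terms in the proof. It says that if the machine reads the heads of the substituted terms, then it computes the transition of the instance, with their tails substituted in the target.

\begin{lemma}\label{lem:step}
Let $X$ be a stream system, let $o,d$ be the structure maps of $TX$, and let $\phi\colon\Var\to TX$. For all $t\in T\Var$,
\[
t\trans{o\circ\phi\,\mid\,a}t' \qquad\text{implies}\qquad t[\phi]\trans{a}t'[d\circ\phi].
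\]
\end{lemma}

\begin{proof}
By induction on $t$. If $t$ is a variable $\vx$, then $a=o(\phi(\vx))$ and $t'=\vx$, and the claim is just the transition of $\phi(\vx)$ to $d(\phi(\vx))$.

Let $t=f(t_1,\ldots,t_n)$, with $t_i\trans{o\circ\phi\,\mid\,a_i}t_i'$ for each $i$. Then the rule for $f$ and $(a_1,\ldots,a_n)$ has output $a$ and a target $r$ with $t'=r(t_1',\ldots,t_n')$. By the induction hypothesis $t_i[\phi]\trans{a_i}t_i'[d\circ\phi]$. So the same rule applies to $t[\phi]$, and gives
\[
t[\phi]\;\trans{a}\;r\bigl(t_1'[d\circ\phi],\ldots,t_n'[d\circ\phi]\bigr)\;=\;t'[d\circ\phi].\qedhere
\]
\end{proof}

The last line is where the specification has to be monadic. A general target would also contain the terms $t_i[\phi]$, which lag one step behind the others. We now pass from single steps to runs.

\begin{proposition}\label{prop:run}
For every stream system $X$, every $\phi\colon\Var\to TX$ and every $t\in T\Var$,
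\[
\sem{t[\phi]}=\osem{t}(\sem{-}\circ\phi).
\]
\end{proposition}

\begin{proof}
Put $\phi_k=d^k\circ\phi$. The $k$-th letter of the input stream $\sem{-}\circ\phi$ is $o\circ\phi_k$. Let
\[
t=t_0\trans{o\circ\phi_0\,\mid\,a_0}t_1\trans{o\circ\phi_1\,\mid\,a_1}t_2\longrightarrow\cdots
\]
be the run of the machine on this input. Applying Lemma~\ref{lem:step} to each step gives
\[
t[\phi]=t_0[\phi_0]\trans{a_0}t_1[\phi_1]\trans{a_1}t_2[\phi_2]\longrightarrow\cdots.
\]
Hence both sides of the equation are $a_0a_1\ldots$.
\end{proof}

\subsection{Stream Instances and Closed Instances}

The two main theorems come from the choices $X=A^\omega$ and $X=\emptyset$. The first is~\eqref{eq:intro}, that is, \cite[Theorem 5.6]{BBLR19}, where $t[\psi]$ is written $T\psi(t)$.

\begin{theorem}\label{th:streams}
Let $t_1,t_2\in T\Var$. Then $\osem{t_1}=\osem{t_2}$ iff $\asem{t_1[\psi]}=\asem{t_2[\psi]}$ for all $\psi\colon\Var\to A^\omega$.
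\end{theorem}

\begin{proof}
Take $X=A^\omega$ in Proposition~\ref{prop:run}. Each stream is its own behaviour, so $\asem{t[\psi]}=\osem{t}(\psi)$ for all $t$ and $\psi$.
\end{proof}

\begin{example}
Under the rule of Figure~\ref{fig:runs}(a), both $\alt(\vx,\vx)$ and $\vx$ answer an input $\subs$ by emitting $\subs(\vx)$ and returning to themselves. This single pair is therefore a bisimulation, and $\asem{\alt(\alpha,\alpha)}=\alpha$ for every stream $\alpha$.
\end{example}

Say that the closed terms are \emph{dense} if every finite word over $A$ is a prefix of $\csem{s}$ for some $s\in T\emptyset$. The following result contains~\cite[Theorem 5.10]{BBLR19}, where $t[\phi]$ is written $\phi^\dagger(t)$.

\begin{theorem}\label{th:closed}
Suppose that the closed terms are dense. This holds, in particular, if $T\emptyset$ is non-empty and the specification contains the prefix operators~\eqref{eq:prefix}. Let $t_1,t_2\in T\Var$. Then $\osem{t_1}=\osem{t_2}$ iff $\csem{t_1[\phi]}=\csem{t_2[\phi]}$ for all $\phi\colon\Var\to T\emptyset$.
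\end{theorem}

\begin{proof}
Proposition~\ref{prop:run} with $X=\emptyset$ gives the implication from left to right. For the converse, fix $\psi\colon\Var\to A^\omega$ and $k\geq 0$. By density, choose $\phi\colon\Var\to T\emptyset$ with $\csem{\phi(\vx)}\pre{k}=\psi(\vx)\pre{k}$ for all $\vx$. By causality and the proposition,
\[
\osem{t_j}(\psi)\pre{k}\;=\;\osem{t_j}(\csem{-}\circ\phi)\pre{k}\;=\;\csem{t_j[\phi]}\pre{k}\qquad(j=1,2).
\]
By assumption the right-hand side does not depend on $j$. As $k$ and $\psi$ are arbitrary, $\osem{t_1}=\osem{t_2}$.

It remains to check that prefix operators give density. If $s\trans{b_0}s_1\trans{b_1}s_2\to\cdots$, then $a.s\trans{a}b_0.s_1\trans{b_0}b_1.s_2\to\cdots$, so $\csem{a.s}$ is $a$ followed by $\csem{s}$. Hence, for any closed $s$, the behaviour of $a_0.a_1.\cdots.a_{k-1}.s$ begins with $a_0\ldots a_{k-1}$.
\end{proof}

\begin{example}
Density does not require prefix operators. It is enough to have a constant $\mathsf{c}_w$ for each non-empty word $w$, with rules $\mathsf{c}_{av}\trans{a}\mathsf{c}_{va}$. On the other hand, the hypothesis cannot be omitted. If $A=\{0,1\}$ and the only operation is a constant $\mathsf{c}\trans{0}\mathsf{c}$, then $\vx$ and $\mathsf{c}$ agree on all closed instances, but $\vx\not\obisim\mathsf{c}$.
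\end{example}

Finally, we lift the restriction to monadic specifications.

\begin{corollary}\label{cor:general}
Take any stream GSOS specification and $t_1,t_2\in T_\Sigma\Var$, and let $\obisim$ be open bisimilarity for the monadic translation. Then $\tilde t_1\obisim\tilde t_2$ iff $\asem{t_1[\psi]}=\asem{t_2[\psi]}$ for all $\psi\colon\Var\to A^\omega$. If the closed $\Sigma$-terms are dense, this is also equivalent to $\csem{t_1[\phi]}=\csem{t_2[\phi]}$ for all $\phi\colon\Var\to T_\Sigma\emptyset$.
\end{corollary}

\begin{proof}
For $\phi\colon\Var\to T_\Sigma X$, let $\tilde\phi(\vx)$ be the translation of $\phi(\vx)$. By Theorem~\ref{th:translation} and Proposition~\ref{prop:run},
\[
\sem{t[\phi]}=\sem{\tilde t[\tilde\phi]}=\osem{\tilde t}(\sem{-}\circ\tilde\phi)=\osem{\tilde t}(\sem{-}\circ\phi).
\]
The proofs of Theorems~\ref{th:streams} and~\ref{th:closed} apply with this identity in place of Proposition~\ref{prop:run}.
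\end{proof}

\section{Compatibility of up-to substitutions}\label{sec:upto}

A third choice of $X$ in Lemma~\ref{lem:step} gives the up-to technique of~\cite[Theorem 6.2]{BBLR19}. We again fix a monadic specification. For a relation $\mathcal{R}$ on $T\Var$, let $\mathbf{b}(\mathcal{R})$ consist of the pairs that, on every input, have equal outputs and $\mathcal{R}$-related successors. Let
\[
\mathbf{s}(\mathcal{R})=\{(t_1[\theta],t_2[\theta])\mid t_1\relR t_2,\ \theta\colon\Var\to T\Var\}.
\]

\begin{theorem}\label{th:upto}
The map $\mathbf{s}$ is $\mathbf{b}$-compatible in the sense of~\cite{PS11}: for every $\mathcal{R}$, we have $\mathbf{s}(\mathbf{b}(\mathcal{R}))\subseteq\mathbf{b}(\mathbf{s}(\mathcal{R}))$.
\end{theorem}

\begin{proof}
Let $(t_1,t_2)\in\mathbf{b}(\mathcal{R})$, let $\theta\colon\Var\to T\Var$, and fix an input $\subs$. Make $X=\Var$ a stream system by $\vx\trans{\subs(\vx)}\vx$. By Definition~\ref{def:machine}, the transitions of its extension $(T\Var,o,d)$ are exactly those of the machine on input $\subs$. On the input $o\circ\theta$, the terms $t_1,t_2$ have a common output $a$ and successors $t_1'\relR t_2'$. Lemma~\ref{lem:step} gives $t_j[\theta]\trans{\subs\mid a}t_j'[d\circ\theta]$ for $j=1,2$, and these two targets are related by $\mathbf{s}(\mathcal{R})$.
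\end{proof}

\section{Conclusions and Related work}\label{sec:conclusions}

We have derived the characterisation of open bisimilarity, for stream instances and for closed instances, from one lemma about substitution. The congruence property of monadic stream GSOS is a by-product: by Proposition~\ref{prop:run}, the behaviour of $t[\phi]$ depends on $\phi$ only through the behaviours of the terms $\phi(\vx)$.

The machine, the translation and the main theorems are due to Bonchi, van Bussel, Lee and Rot~\cite{BBLR19}, who extend the conference paper~\cite{BLR17}. The only earlier proofs we know of are in~\cite{BBLR19}. Their central step is Proposition 5.5, the case $X=A^\omega$ of our Proposition~\ref{prop:run}. It is deduced there from Lemma 5.4 and Theorem 4.3, the latter resting on Appendices B and C and on~\cite[Theorem 6.1]{HK11}. Our Lemma~\ref{lem:step} and Proposition~\ref{prop:run} replace all of this. A second derivation can be assembled from Section 7 and Appendix E of~\cite{BBLR19}, which treat the companion~\cite{PR19}. The naturality calculation in that appendix is a categorical counterpart of Lemma~\ref{lem:step}. To connect it to the machine of open terms, that route also needs the correspondence between distributive laws and coalgebras, and the description of the lifted law by costrength. The general categorical results of~\cite{BBLR19} have their own interest, and we do not reprove them.

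Three further debts to~\cite{BBLR19} should be recorded. Their Lemma 6.1 is the instance of Lemma~\ref{lem:step} used in Section~\ref{sec:upto}. It is proved by the same induction, and their Theorem 6.2 is deduced from it as ours is. The approximation by finite prefixes in Theorem~\ref{th:closed} is also theirs; density merely names what that argument needs. Lastly, the relation in \ref{app:translation} is a variant of the one in their Appendix A. Making its prefix clause recursive turns it into a plain bisimulation, so that neither congruence nor reasoning up to bisimilarity is required.

Statements of the shape of Lemma~\ref{lem:step} have a long history in process algebra. Deriving the transitions of an instance from those of the open term underlies the formal hypotheses of de Simone~\cite{deSimone85} and the ruloids of Bloom, Istrail and Meyer~\cite{BIM95}. Larsen and Xinxin~\cite{LX90} treat contexts explicitly as transducers of actions. For monadic stream rules the situation is especially simple: each argument makes exactly one transition at every step, so the lemma can be iterated along the unique run.

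\appendix

\section{Proof of Theorem~\ref{th:translation}}\label{app:translation}

Let $\mathcal{S}\subseteq T_\Sigma X\times T_{\tilde\Sigma}X$ be the least relation such that
\begin{enumerate}
\item[(i)] $x\relS x$ for all $x\in X$;
\item[(ii)] $f(t_1,\ldots,t_n)\relS\tilde f(s_1,\ldots,s_n)$ whenever $t_i\relS s_i$ for all $i$;
\item[(iii)] $t\relS a.u$ whenever $t\trans{a}t'$ and $t'\relS u$.
\end{enumerate}
By (i) and (ii), $t\relS\tilde t$ for every $t$. So it suffices to show that $\mathcal{S}$ is a bisimulation: if $t\relS s$ and $t\trans{a}t'$, then $s\trans{a}s'$ with $t'\relS s'$. We argue by induction on the derivation of $t\relS s$.

In case (i), both sides make the same transition of $X$, and (i) relates the targets.

In case (ii), let $t_i\trans{a_i}t_i'$. The induction hypothesis gives $s_i\trans{a_i}s_i'$ with $t_i'\relS s_i'$, and then $t_i\relS a_i.s_i'$ by (iii). The rules for $f$ and $\tilde f$ at $(a_1,\ldots,a_n)$ have the same output, and they lead to
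\[
r(t_1,\ldots,t_n,t_1',\ldots,t_n')\qquad\text{and}\qquad\tilde r(a_1.s_1',\ldots,a_n.s_n',s_1',\ldots,s_n').
\]
Corresponding arguments are related, so these terms are related by repeated use of (ii).

In case (iii), $s=a.u$ with $t'\relS u$. Let $t'\trans{b}t''$. The induction hypothesis gives $u\trans{b}u'$ with $t''\relS u'$. Hence $s\trans{a}b.u'$ by~\eqref{eq:prefix}, and $t'\relS b.u'$ by (iii). \qed

\section{Unfolding the categorical definitions}\label{app:defs}

This appendix only matches our notation with that of~\cite{BBLR19}. Let $FX=A\times X$, and let $\eta,\mu$ be the unit and multiplication of the term monad $T$. A monadic specification is given there as a natural transformation $\lambda\colon\Sigma F\Rightarrow FT$. For $f$ and $a_1,\ldots,a_n$, define $(a,r)$ as the value of $\lambda$ at $f((a_1,x_1'),\ldots,(a_n,x_n'))$, over the set $\{x_1',\ldots,x_n'\}$. This is a monadic rule~\eqref{eq:rule}. Naturality along $x_i'\mapsto y_i$ says that
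\begin{equation}\label{eq:lambda}
\lambda_Y\bigl(f((a_1,y_1),\ldots,(a_n,y_n))\bigr)=(a,r(y_1,\ldots,y_n))
\end{equation}
for every set $Y$ and all $y_i\in Y$.

For any functor $G$, a natural transformation $\ell\colon\Sigma G\Rightarrow GT$ induces a distributive law $\rho$ by recursion on terms. A coalgebra $e\colon X\to GX$ is extended to $\bar e=\rho_X\circ Te$, and the recursion defining $\rho$ reads
\[
\bar e(x)=G\eta_X(e(x)),\qquad
\bar e(f(s_1,\ldots,s_n))=G\mu_X\bigl(\ell_{TX}(f(\bar e(s_1),\ldots,\bar e(s_n)))\bigr).
\]
For $G=F$ and $\ell=\lambda$, by~\eqref{eq:lambda}, these clauses define the stream system on $TX$ of Section~\ref{sec:prelim}. The machine $m_\lambda$ of~\cite{BBLR19} is the case $GY=(FY)^{A^\Var}$ and $X=\Var$, with $e(\vx)(\subs)=(\subs(\vx),\vx)$ and
\[
\ell_Y(f(g_1,\ldots,g_n))(\subs)=\lambda_Y(f(g_1(\subs),\ldots,g_n(\subs))).
\]
Evaluated at $\subs$, the two clauses are then those of Definition~\ref{def:machine}. In each case the map into the final coalgebra is the behaviour map of Section~\ref{sec:prelim}.

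\end{document}
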